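\documentclass[11pt]{amsart}
\usepackage[top=25mm,bottom=25mm,left=25mm,right=25mm]{geometry}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\tpr}{\widetilde{\mathbf{P}}}
\newcommand{\tex}{\widetilde{\mathbf{E}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\gs}{\varphi_0}
\newcommand{\step}[1]{\medskip\noindent\emph{(Step #1)}}

\begin{document}
\title[Intrinsic ultracontractivity and Gibbs measures]
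{Intrinsic ultracontractivity and Gibbs measures for L\'evy processes: an integral test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for intrinsic ultracontractivity of Feynman-Kac semigroups of
symmetric L\'evy processes, covering L\'evy measures from polynomially decaying to compactly supported. The
potential must dominate the logarithm of the tail of the process, and it must pass an integral test involving
the inverse cumulant function. The second requirement is automatic for heavy tails and essential for light
tails. For isotropic processes with light tails and smooth radial potentials we also determine the ground state
up to a constant factor. If such a potential grows faster than $|x|^\beta$ for some $\beta>1/2$, we prove that
the Gibbs measure on path space is unique exactly when the same integral converges.
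\end{abstract}

\maketitle

\section{Introduction}
Let $X=(X_t)_{t\ge0}$ be a symmetric L\'evy process in $\R^d$ with generator $L$, and let $V$ be a potential
growing to infinity. The non-local Schr\"odinger operator $H=-L+V$ can be studied through its Feynman-Kac
semigroup
\begin{equation}\label{fk}
T_tf(x)=\ex^x\big[e_V(t)f(X_t)\big],\qquad e_V(t)=e^{-\int_0^tV(X_s)ds}.
\end{equation}
It has a strictly positive ground state $\gs$, and the Doob transform by $\gs$ is a Markov process known as the
$P(\phi)_1$-process. The semigroup is \emph{intrinsically ultracontractive} (IUC) if for every $t>0$ the kernel
of $T_t$ is bounded by a multiple of $\gs(x)\gs(y)$. It is \emph{asymptotically intrinsically ultracontractive}
(AIUC) if this holds for large $t$. The question of how fast $V$ must grow for IUC goes back to Davies and Simon
\cite{DS}.

The answer depends on the process. For Brownian motion and regular radial potentials $V(x)=Q(|x|)$ it is
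governed by the convergence of $\int^\infty Q^{-1/2}dr$ \cite{DS,AT}. For relativistic stable processes the
condition is $V(x)/|x|\to\infty$ \cite{KS}, and for stable processes it is $V(x)/\log|x|\to\infty$
\cite{KK,KL1}. In \cite{KL1} Kaleta and L\H{o}rinczi introduced AIUC and showed, for stable processes, that it
implies uniqueness of the Gibbs measure on path space. They also proposed a general principle: the borderline
should be set by the ratio $V(x)/|\log\pr^x(X_t\in D)|$, where $D$ is a bounded set. In \cite{KL2} they
confirmed this for a class of processes with the \emph{direct jump property}, which says that the convolution
square of the large jump density is dominated by the density itself; see also \cite{KKL,KSch}. That property
fails for all superexponential tails and for some exponential ones. Chen and Wang \cite{CW} treated jump kernels
of order $e^{-|z|^\gamma}$, $1<\gamma\le\infty$, by functional inequalities, without assuming translation
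invariance. They proved that IUC fails for $V(x)=|x|$ and holds for $V(x)=|x|\log^\theta(1+|x|)$ with $\theta>2$.

Our aim is to find one exact criterion for all these jump processes. We assume that the large jumps have a
density comparable to a radially non-increasing function, and that $V$ is comparable at infinity to a
non-decreasing function $Q(|x|)$. Put
\begin{equation}\label{defs}
I(r)=-\log\pr^0(|X_1|>r),\qquad \Phi(k)=\log\ex^0\big[e^{kX_1\cdot e_1}\big],\qquad
\kappa(E)=\sup\{k\ge0:\Phi(k)\le E\}.
\end{equation}
Our main result (Theorem \ref{th:main}) is that
\begin{equation}\label{crit}
\text{IUC}\quad\Longleftrightarrow\quad \lim_{r\to\infty}\frac{Q(r)}{I(r)}=\infty\quad\text{and}\quad
\int^\infty\kappa'(Q(r))\,dr<\infty .
\end{equation}
For AIUC the first condition is replaced by $\liminf Q/I>0$. This first condition is the one predicted in
\cite{KL1}. The integral is, heuristically, the time which the $P(\phi)_1$-process needs to come in from
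infinity. For $L=\Delta$, which is not itself in our class, $\kappa(E)=\sqrt E$ and the integral is the
classical one.

For heavy and exponential tails the first condition implies the second, so the principle of \cite{KL1} holds
with or without the direct jump property. For lighter tails the principle fails. In the L\'evy case of the
example of \cite{CW} the exact threshold is $\theta>1-1/\gamma$ (Corollary \ref{cor:border}). The criterion
\eqref{crit} needs a mild regularity of either the tail or the potential, and this cannot be omitted (Remark
\ref{rem:irregular}). Without such regularity we prove that the principle is correct up to an iterated logarithm:
$Q/I\to\infty$ is necessary, and $Q\ge I(\log\log I)^\theta$ is sufficient for $\theta>1$ (Theorem
\ref{th:general}), though not for $\theta=1$.

We then turn to Gibbs measures. For isotropic processes with light tails and smooth radial potentials we find
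$\gs$ up to a constant factor (Theorem \ref{th:wkb}); the bounds in \cite{CW} concern its logarithm. If
$Q(r)\ge r^\beta$ with some $\beta>1/2$, we deduce that the Gibbs measure is unique exactly when the integral in
\eqref{crit} converges (Theorem \ref{th:gibbs}). When it diverges, time translation symmetry is broken, as is
known for the harmonic oscillator \cite{BL}. We do not decide uniqueness for more slowly growing potentials.

The earlier sharp criteria for jump processes start from two-sided estimates of $\gs$, which are not available in
the generality of \eqref{crit}. We estimate instead the time in which the $P(\phi)_1$-process crosses the shell
where $Q\approx2^j$. Summing over dyadic levels is an idea of Cranston and McConnell \cite{CM}. Used directly, it
bounds a crossing time by $|\log\gs|/Q$, and this is too large both for heavy and for light tails. The new
ingredient is a maximal inequality (Lemma \ref{lm:key}). In it the leading part of $\log\gs$ cancels against an
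exponential supermartingale of the process, with the jumps truncated at a scale depending on $Q$.

Section 2 contains the assumptions and some facts about $I$ and $\kappa$. Ground state estimates are proved in
Section 3, the ultracontractivity criteria in Section 4, and the results on Gibbs measures in Section 5.

\section{Preliminaries}
\subsection{A class of L\'evy processes}
The letters $C,c$ denote positive constants which may change from line to line, and $\asymp$ means comparability
up to such constants. We write $B_r=\{|x|\le r\}$ and $\hat y=y/|y|$, and identify a radial function with its
profile. The characteristic exponent of $X$ is
$$
\psi(\xi)=\xi\cdot A\xi+\int(1-\cos\xi\cdot z)\,\nu(dz),
$$
with $A\ge0$ and $\nu$ symmetric. Let $\bar\nu(r)=\nu(\{|z|>r\})$. The following is assumed throughout.

\begin{assumption}\label{as:X}
\leavevmode
\begin{enumerate}
\item $e^{-t\psi}\in L^1(\R^d)$ for all $t>0$.
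\item There are $s_0>0$ and a non-increasing function $n:[s_0,\infty)\to[0,\infty)$ with $n(4s_0)>0$ such that
on $\{|z|>s_0\}$ the measure $\nu$ has a density comparable to $n(|z|)$.
\item $\int_{|z|>1}|z|^\varepsilon\nu(dz)<\infty$ for some $\varepsilon>0$.
\end{enumerate}
\end{assumption}
\noindent
Condition (2) holds for every non-zero radially non-increasing L\'evy density. Our statements are invariant under
dilations, so we take $s_0=1$. By (3) and H\"older's inequality we can fix $\eta\in(0,1/2]$ with
$\int_{|z|>1}n(|z|)^{1-\eta}dz<\infty$. Then $\bar\nu(r)\le Cn(r)^\eta$ for $r\ge1$.

Let $m(u)$, $u\ge0$, be the average of $e^{u\theta\cdot e_1}$ over unit vectors $\theta$. This function is
increasing, and
\begin{equation}\label{m}
c(1+u)^{-d}e^u\le m(u)\le e^u,\qquad m'(u)\ge c(u\wedge1)m(u).
\end{equation}
For $4\le\rho\le\infty$ let $Y^\rho$ be the process $X$ started at $0$ with the jumps larger than $\rho$ removed.
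Put
$$
\Lambda_\rho(\xi)=\log\ex\big[e^{\xi\cdot Y^\rho_1}\big]=\xi\cdot A\xi+\int_{|z|\le\rho}(\cosh\xi\cdot z-1)\nu(dz),
\qquad \Theta_\rho(k)=\int_{1<|z|\le\rho}(m(k|z|)-1)\nu(dz).
$$
Let $k=|\xi|$. The Gaussian part and the jumps in $B_1$ contribute at most $Ck^2e^k$ to $\Lambda_\rho$ and at most
$Ce^k$ to $\Delta\Lambda_\rho$. Thus they are dominated by the jumps with $3\le|z|\le4$. Outside $B_1$ we may
replace $\nu$ by $n(|z|)dz$ and average over spheres. This gives, uniformly in $\rho$ and $\xi$,
\begin{equation}\label{comp}
\Lambda_\rho(\xi)\asymp\Theta_\rho(|\xi|),\qquad\text{and in particular}\qquad
\Lambda_\infty(\xi)\asymp\Phi(|\xi|).
\end{equation}
It also gives $\Delta\Lambda_\rho\le C\int_{1<|z|\le\rho}|z|^2m(k|z|)\nu(dz)$ and
$|\nabla\Lambda_\rho|\ge c\,\Theta_\rho'(k)$. Hence by \eqref{m}
\begin{equation}\label{var}
\Delta\Lambda_\rho(\xi)\le C\rho\,|\nabla\Lambda_\rho(\xi)|\qquad\text{if }\rho<\infty\text{ and }|\xi|\rho\ge1.
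\end{equation}

The function $\kappa$ is concave and non-decreasing, and $\kappa'$ denotes its right derivative. We have
$\Phi(\kappa(E))\le E$, and $\kappa(E)\le C\log E$ for $E\ge2$. Moreover, $\kappa\equiv0$ exactly when $X_1$ has
no exponential moments.

\begin{lemma}\label{lm:b}
Suppose $\kappa\not\equiv0$. Then $I(r)\ge cr$ for $r\ge1$, and there is a bounded non-increasing function
$b\ge0$ on $(0,\infty)$ such that
\begin{equation}\label{b}
c\,b(E)\le E\kappa'(E)\le b(E),\qquad E\ge1.
\end{equation}
If $Q$ is a Borel function with $Q(r)\ge cr$, then for every $M\ge1$
\begin{equation}\label{stab}
\int_1^\infty\big[b(Q(r)/M)-b(MQ(r))\big]\frac{dr}{Q(r)}<\infty.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{comp} and the exponential Chebyshev inequality. The function
$$
\Phi(k)/k^2=A_{11}+\int z_1^2\int_0^1(1-s)\cosh(skz_1)\,ds\,\nu(dz)
$$
is log-convex and strictly increasing where it is finite. So its logarithmic derivative $\zeta$ is positive and
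non-decreasing, and $\Phi'/\Phi=\zeta+2/k\asymp\zeta$ for $k\ge\kappa(1)$. Let $E_*$ be the supremum of the finite
values of $\Phi$. For $E<E_*$ we have $E\kappa'(E)=(\Phi/\Phi')(\kappa(E))$, while $\kappa'(E)=0$ for $E\ge E_*$.
Thus \eqref{b} holds with $b(E)=\1_{\{E<E_*\}}/\zeta(\kappa(E))$ for $E\ge1$. We put $b=b(1)$ on $(0,1)$.

The bracket in \eqref{stab} is the mass of $(Q(r)/M,MQ(r)]$ under the finite measure $-db$. If this interval
contains $E$, then $r\le ME/c$ and $1/Q(r)\le M/E$. Now apply Fubini's theorem.
\end{proof}

Let $g(s)=\log^+(1/n(s))$. For $s\ge4$ and $|y|>4$ we have
\begin{equation}\label{jump}
\nu\big(\{z:\ 1<|z|\le s,\ |y+z|\le(|y|-s/2)\vee1\}\big)\ge ce^{-g(s)}.
\end{equation}
Indeed, this set contains a ball of radius $1/2$, centred at $-\frac34s\hat y$ if $|y|\ge s$ and at
$-y+\frac12\hat y$ otherwise. Starting from $x$, at most $N=2+2|x|/s$ such jumps lead to $B_4$. We require that
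these be the only jumps larger than $1$ before time $t$, and that the independent remainder of $X_t$ lie in
$B_{\varrho-4}$. For fixed $t>0$ and large $\varrho$ this gives
\begin{equation}\label{chain}
-\log\pr^x(|X_t|\le\varrho)\le C_tN\big(g(s)+\log N\big),\qquad x\in\R^d,\ s\ge4.
\end{equation}

\begin{lemma}\label{lm:I}
\leavevmode
\begin{enumerate}
\item For all $r\ge4$ and $E\ge3$ there is $s\in[4,r]$ with $\frac rs(g(s)+\log E)\le C(I(r)+\sqrt E)$.
\item $I(2r)\le CI(r)$ for $r\ge1$. For $t>0$ and large $\varrho$ we have
$-\log\pr^x(|X_t|\le\varrho)\asymp I(|x|)$ as $|x|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the infimum over $s\in[4,r]$ of the left side in (1), and let $k=\eta J/r$. Then
$e^{ks}\le E^\eta e^{\eta g(s)}$ on $[4,r]$, so $\Theta_r(k)\le C\sqrt E$ by the choice of $\eta$. Also,
$\bar\nu(r)\le Ce^{-\eta g(r)}\le C\sqrt Ee^{-\eta J}$. The exponential Chebyshev inequality for the coordinates of
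$Y^r_1$ yields
$$
e^{-I(r)}\le\bar\nu(r)+\pr(|Y^r_1|>r)\le\exp\big(C\sqrt E-\eta J/\sqrt d\big),
$$
which proves (1). Now take $r=|x|/3$ and $E=I(r)^2\vee3$, and use this $s$ in \eqref{chain}. Since
$N\le Cr/s\le CI(r)$, we get $-\log\pr^x(|X_t|\le\varrho)\le C_tI(r)$. For $t=1$ and large $r$ the left side is at
least $I(2r)$, so $I$ is doubling. The remaining bound follows from doubling and from
\begin{equation}\label{levy}
\pr^0(|X_t|>r)\le2\lceil t\rceil\, e^{-I(r/\lceil t\rceil)},
\end{equation}
which is a consequence of L\'evy's maximal inequality.
\end{proof}

\subsection{Feynman-Kac semigroups and $P(\phi)_1$-processes}
A function $U$ is in the Kato class of $X$ if $\sup_x\ex^x\int_0^t|U(X_s)|ds\to0$ as $t\to0$. The potential $V$ is
\emph{Kato-decomposable} if $V_-$ and all $V_+\1_{B_r}$ are in this class. Our second standing assumption is the
following.

\begin{assumption}\label{as:V}
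$V$ is Kato-decomposable and $V(x)\asymp Q(|x|)$ for large $|x|$. Here $Q:[0,\infty)\to[3,\infty)$ is continuous,
non-decreasing and unbounded, and $Q(r+1)\le CQ(r)$.
\end{assumption}

We use some standard facts, see \cite[Sect.~3.2]{CZ}, \cite{DC} and \cite[Lemma 2.1]{KL2}. The operators $T_t$,
$t>0$, are compact on $L^2$, bounded from $L^2$ to $L^\infty$, and map bounded functions to bounded continuous
ones. Their kernels $u(t,x,y)$ are bounded, continuous, symmetric and strictly positive. Also,
$\sup_x\ex^x[e_{-2V_-}(t)]<\infty$. The bottom $\lambda_0$ of the spectrum of $H$ is a simple eigenvalue, and the
normalized ground state $\gs$ is bounded, continuous and strictly positive.

Subtracting a constant from $V$, we assume in the proofs that $\lambda_0=0$. Fix $r_0\ge4$ and $C_0\ge1$ with
$$
Q(|x|)/C_0\le V(x)\le C_0Q(|x|),\qquad |x|>r_0.
$$
The \emph{$P(\phi)_1$-process} is the strong Markov process whose law $\tpr^x$ is given by
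\begin{equation}\label{doob}
\tex^x[G;\tau<\infty]=\gs(x)^{-1}\ex^x\big[G\,e_V(\tau)\gs(X_\tau);\tau<\infty\big],
\end{equation}
where $\tau$ is a stopping time and $G\ge0$ is determined by the path up to $\tau$. Its stationary distribution is
$\pi=\gs^2dx$. Let $\sigma_r=\inf\{t\ge0:|X_t|\le r\}$. Expressions evaluated at $\sigma_r=\infty$ are taken to be
zero. For $r\ge r_0$ formula \eqref{doob} gives $\tpr^x(\sigma_r>t)\le Ce^{-t/C_0}/\gs(x)$. Hence $\sigma_r$ is
finite $\tpr^x$-a.s., and
\begin{equation}\label{hit}
\gs(x)=\ex^x\big[e_V(\sigma_r)\gs(X_{\sigma_r})\big]\asymp\ex^x[e_V(\sigma_r)],
\end{equation}
with constants depending on $r$. In particular, $\gs(x)\le C\int_0^\infty e^{-t/C_0}\pr^x(|X_t|\le r_0+1)dt$, so
$\gs$ is integrable and vanishes at infinity.

As in \cite{KS,KL2} we work with the inequality
\begin{equation}\label{gsd}
T_t\1\le C_t\gs .
\end{equation}
IUC is equivalent to \eqref{gsd} for all $t>0$, and AIUC is equivalent to \eqref{gsd} for some $t>0$. One
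direction follows from $\gs\in L^1$, and the other from $u(3t,x,y)\le C_tT_t\1(x)T_t\1(y)$.

\section{Ground state estimates for non-local Schr\"odinger operators}
\subsection{A radial minorant of the ground state}
Let $W(x)=C_0Q(|x|)$ and
$$
w(x)=\ex^x[e_W(\sigma_{r_0})],\qquad f(r)=\inf_{|y|\le r}w(y),\qquad F=-\log f,\qquad f_R(x)=f(|x|\wedge R).
$$
The function $f$ is non-increasing and equals $1$ on $[0,r_0]$. By \eqref{hit} and the strong Markov property,
\begin{equation}\label{super}
\gs\ge cw\ge cf,\qquad w(y)\ge\ex^y[e_W(\tau)f(X_\tau)]\quad\text{for every stopping time }\tau .
\end{equation}
Whenever a radius $R\ge r_0$ is given, we write $E=Q(R)$. Constants never depend on $R$.

\begin{lemma}\label{lm:crude}
\leavevmode
\begin{enumerate}
\item For $r\ge4$ and $0\le p\le q\le R$,
$$
F(q)-F(p)\le C\Big(1+\frac{q-p}r\Big)\big(I(r)+\sqrt E\big).
$$
In particular, $F(R)\le C(I(R)+\sqrt E)$.
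\item $\int_{|z|>1}f_R(x+z)\nu(dz)\le E^Cf_R(x)$ for all $x\in\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{super} at the first jump larger than $1$. The remaining part of the process is independent of this
jump. With probability at least $1/2$ it moves by less than $1$ during a fixed short time. Since $W\le CE$ on
$B_{R+1}$, we obtain
\begin{equation}\label{one}
w(y)\ge\frac cE\int_{|z|>1}f(|y+z|+1)\,\nu(dz),\qquad |y|\le R.
\end{equation}
Combining this with \eqref{jump} and taking the infimum over $|y|\le q$, we get
\begin{equation}\label{onestep}
F(q)\le F\big((q-s/4)_+\big)+g(s)+C\log E,\qquad q\le R,\ s\ge4.
\end{equation}
Hence $F(q)-F(p)\le C(1+\frac{q-p}s)(g(s)+\log E)$. For $s\le r$ we have
$1+\frac{q-p}s\le\frac rs(1+\frac{q-p}r)$, and (1) follows from Lemma \ref{lm:I} (1).

By \eqref{onestep} with $s=4$ and with $R+1$ in place of $R$, we have $f(q)\le E^Cf(q+1)$ for $q\le R$. Let
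$|y|\le R$. Then $f_R(y+z)\le E^Cf(|y+z|+1)+f(R)$ for all $z$, and $f_R(y+z)\le E^Cf(y)$ for $|z|\le1$. With
$n_*(z)=n(|z|\vee1)$, inequality \eqref{one} now gives $n_**f_R(y)\le E^Cw(y)$. The function $n_**f_R$ is radially
non-increasing, being a convolution of two such functions. The infimum over $|y|\le|x|\wedge R$ yields (2).
\end{proof}

For the rest of this subsection we assume that
\begin{equation}\label{A}
I(r)\le CQ(r),\qquad r\ge1,
\end{equation}
so that $F(R)\le CE$, and we take $R$ large. If $\nu$ has bounded support, let $\rho$ be the radius of the
support. Otherwise define $\rho$ by $\bar\nu(\rho)=e^{-\sqrt E}$. In both cases
\begin{equation}\label{rho}
\bar\nu(\rho)\le e^{-\sqrt E},\qquad I(\rho)\le C\sqrt E.
\end{equation}
In the second case the last bound holds because, by symmetry, $\pr^0(|X_1|>\rho)$ is at least half the probability
of exactly one jump larger than $\rho$. Define $k_-<k_+$ by
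$$
\Theta_\rho(k_-)=E/C_1,\qquad \Theta_\rho(k_+)=C_1E.
$$
By \eqref{comp} we can fix $C_1$ so large that
\begin{equation}\label{kpm}
\Lambda_\rho(\xi)\le\frac E{8C_0}\ \text{ for }|\xi|\le k_-,\qquad
\Lambda_\rho(\xi)>2C_0E\ \text{ for }|\xi|\ge k_+.
\end{equation}
Note that $k_+\le C\log E$. The next estimate is proved by Cram\'er's change of measure. What matters is that the
linear term carries no extra constant.

\begin{lemma}\label{lm:fine}
Assume \eqref{A}. For large $R$ and $0\le p\le q\le R$,
$$
F(q)-F(p)\le k_+(q-p)+CE^{5/6}.
$$
\end{lemma}

\begin{proof}
Since $F(R)\le CE$, we may suppose $k_+(q-p)\le CE$. Put $l=\rho E^{1/3}$ and $D=C'\rho E^{1/6}$, where $C'\ge1$
is a large constant. Let $l\le|y|\le R-D$, and let $\xi$ maximize $-\xi\cdot\hat y$ over the compact convex set
$\{\Lambda_\rho\le2C_0E\}$. Then $\Lambda_\rho(\xi)=2C_0E$ and $\nabla\Lambda_\rho(\xi)=-v\hat y$ with some $v>0$.
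Since $\Theta_\rho(1/\rho)\le C$, we have $1/\rho\le|\xi|\le k_+$.

Let $Y=Y^\rho$ and $t=l/v$, and tilt the law of $Y$ by $\exp(\xi\cdot Y_t-t\Lambda_\rho(\xi))$. Under the new law
$Y_s+sv\hat y$ is a martingale. By \eqref{var}, its mean square at time $t$ is
$t\Delta\Lambda_\rho(\xi)\le C\rho l$. By Kolmogorov's inequality the event
$\{\sup_{s\le t}|Y_s+sv\hat y|\le D\}$ has tilted probability at least $1/2$. Its original probability is therefore
at least $\frac12\exp(2C_0Et-k_+(l+D))$. On this event $y+Y_s$ stays in $B_R$ and ends in $B_{|y|-l+D}$. With
probability $e^{-t\bar\nu(\rho)}$ there is no jump larger than $\rho$ before time $t$, and $W\le C_0E$ on $B_R$.
Thus \eqref{super} gives $w(y)\ge\frac12e^{-k_+(l+D)}f(|y|-l+D)$. Since $k_+D\ge1$, it follows that
$$
F(r)-F(r-(l-D))\le k_+(l+2D)\le(1+CE^{-1/6})\,k_+(l-D),\qquad 2l\le r\le R-D.
$$
Consecutive intervals of this kind fill $[p,q]$, apart from at most two intervals of total length at most $4l$.
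By Lemma \ref{lm:crude} (1) with $r=\rho$ and by \eqref{rho}, the increase of $F$ over these two is at most
$CE^{1/3}\sqrt E$. Adding up gives the claim.
\end{proof}

\subsection{Decay of the ground state for light tails}
Consider the following condition.
\begin{itemize}
\item[(L)] Either $\nu$ has bounded support, or $\bar\nu(r)\asymp e^{-rh(r)}$ for large $r$ with a positive
non-decreasing function $h$.
\end{itemize}
It implies $\kappa\not\equiv0$. For large integers $j$ we fix radii $R_j$ with $Q(R_j)=2^j$.

\begin{proposition}\label{pr:light}
Assume {\rm(L)} and \eqref{A}. There is $C_2\ge1$ with the following properties.
\begin{enumerate}
\item For large $R$ we have $k_-\ge\kappa(E/C_2)$, and $F(q)-F(p)\le\kappa(C_2E)(q-p)+CE^{5/6}$ whenever
$0\le p\le q\le R$.
\item For all $x$, with $r=|x|$,
$$
\int_0^r\kappa(Q(s)/C_2)\,ds-C\log Q(r)\le-\log\gs(x)\le\int_0^r\kappa(2C_2Q(s))\,ds+CQ(r)^{5/6}.
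$$
\end{enumerate}
\end{proposition}

\begin{proof}
The bound on $k_-$ follows from $\Theta_\rho\le C\Phi$. Let $k=(1-E^{-1/4})k_+$. We claim that
$\Theta_\infty(k)\le C_1E+1$. This is clear for bounded support. Otherwise $\rho h(\rho)=\sqrt E+O(1)$. For
$s=\rho-C/h(\rho)$ with a large $C$ we have $\bar\nu(s)\ge ce^{-sh(\rho)}\ge2\bar\nu(\rho)$. Hence
$C_1E\ge(m(k_+s)-1)e^{-\sqrt E}$, and so $k_+s\le\sqrt E+C\log E$. Since $sh(\rho)=\sqrt E+O(1)$, we obtain
$k\le(1-\frac12E^{-1/4})h(\rho)$. Therefore
$$
\int_{|z|>\rho}e^{k|z|}\nu(dz)=e^{k\rho}\bar\nu(\rho)+k\int_\rho^\infty e^{kr}\bar\nu(r)\,dr
\le CE^{1/4}e^{-cE^{1/4}}\le1,
$$
which proves the claim. By \eqref{comp} it gives $k\le\kappa(C_2E)$. If $k(q-p)\ge F(R)$, then (1) is trivial. If
not, then $(k_+-k)(q-p)\le CE^{3/4}$, and (1) follows from Lemma \ref{lm:fine}.

The upper bound in (2) is obtained from $\gs\ge cf$ by applying (1) to each of the intervals
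$[R_{j-1},R_j\wedge r]$. For the lower bound, convolve $\kappa(Q(s)/C_2)\1_{\{s>0\}}$ with a smooth probability
density supported in $[1,2]$, and let $S(x)$ be the integral of the result over $[0,|x|]$. Then $S$ is smooth and
convex on $\R^d$, so $e^{-S(x+z)}\le e^{-S(x)-\nabla S(x)\cdot z}$, with equality at $z=0$. Consequently,
$$
Le^{-S}\le\Lambda_\infty(\nabla S)e^{-S}\le Ve^{-S}\qquad\text{outside }B_{r_0},
$$
provided $C_2$ is large. By It\^o's formula $e_V(t)e^{-S(X_t)}$, stopped at $\sigma_{r_0}$, is a supermartingale.
Thus $\gs\le Ce^{-S}$ by \eqref{hit}. Finally, $S(x)\ge\int_0^r\kappa(Q(s)/C_2)ds-2\kappa(Q(r))$.
\end{proof}

Under stronger assumptions the Liouville-Green ansatz gives $\gs$ up to a constant factor. This will be needed
only in Section 5.

\begin{assumption}\label{as:smooth}
$X$ is isotropic and $\bar\nu(r)\le Ce^{-r^\gamma}$ with some $\gamma>1$. For large $r=|x|$ we have $V(x)=Q(r)$,
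where $Q$ is of class $C^3$ and $|Q^{(i)}(r)|\le Cr^{-i}Q(r)$ for $i=1,2,3$.
\end{assumption}

\begin{theorem}[\textbf{Sharp ground state estimates}]\label{th:wkb}
Let Assumption \ref{as:smooth} hold. For every $\lambda\in\R$ and all sufficiently large $\varrho$,
$$
\ex^x[e_{V-\lambda}(\sigma_\varrho)]\asymp G_\lambda(|x|),\quad |x|\ge\varrho,\qquad
G_\lambda(r)=\Big(\frac{\kappa'(Q(r)-\lambda)}{r^{d-1}}\Big)^{1/2}
\exp\Big(-\int_\varrho^r\kappa(Q(s)-\lambda)\,ds\Big).
$$
In particular, $\gs(x)\asymp G_{\lambda_0}(|x|)$ for large $|x|$.
\end{theorem}

\begin{proof}
Let $r$ be large, and let $\ell$ denote a power of $\log r$ which may change from line to line. Since
$Q(r)\le r^C$, the function $k_0(r)=\kappa(Q(r)-\lambda)$ lies between $1$ and $C\log r$. Put
$z_r=(\log r)^{2/(\gamma-1)}$. For every fixed $C$ the tail assumption gives
\begin{equation}\label{far}
\int_{|z|>z_r}e^{C|z|\log r}\nu(dz)\le r^{-2}.
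\end{equation}
Let $1\le k\le C\log r$. Then $\int(|z|^2\wedge1)e^{kz_1}\nu(dz)\le C\Phi(k)$, and with \eqref{far} this yields
$\int|z|^ie^{kz_1}\nu(dz)\le\ell\Phi(k)$ for $2\le i\le4$. Hence $\Phi^{(i)}(k)\le\ell\Phi(k)$ for $1\le i\le4$,
while $\Phi'(k)\ge c\Phi(k)$ by \eqref{b}. It follows that
\begin{equation}\label{kder}
|\kappa^{(i)}(Q(r)-\lambda)|\le\ell Q(r)^{-i},\qquad |k_0^{(i)}(r)|\le\ell r^{-i},\qquad i=1,2,3,
\end{equation}
locally uniformly in $\lambda$. Define
$$
k=k_0+k_1\pm r^{-3/2},\qquad
k_1=\frac{d-1}{2r}+\frac{k_0'\,\Phi''(k_0)}{2\Phi'(k_0)}=\frac12\frac d{dr}\log\big(r^{d-1}\Phi'(k_0)\big).
$$
Then $|(k-k_0)^{(i)}|\le\ell r^{-i-1}$ for $i=0,1,2$. Let $G^\pm=e^{-S}$, where $S$ is a radial $C^3$ function with
radial derivative $k$ for large $r$. Both functions $G^\pm$ are bounded and comparable to $G_\lambda$ at infinity.

Take $x=re_1$. The third derivatives of $S$ are $O(\ell r^{-2})$ within distance $z_r$ of $x$. So for $|z|\le z_r$,
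$$
\frac{G^\pm(x+z)}{G^\pm(x)}=e^{-kz_1}\Big(1-\frac{k'z_1^2}2-\frac{k(|z|^2-z_1^2)}{2r}+O(\ell|z|^2r^{-2})\Big).
$$
For $|z|>z_r$ this ratio is at most $e^{C|z|\log r}$, and \eqref{far} applies. By isotropy
$\Lambda_\infty(\xi)=\Phi(|\xi|)$. Its second derivative at $-ke_1$ is $\Phi''(k)$ in the direction $e_1$ and
$\Phi'(k)/k$ in the orthogonal directions. Integrating against $\nu$ and adding the Gaussian part, we find
\begin{align*}
\frac{LG^\pm(x)}{G^\pm(x)}&=\Phi(k)-\frac{k'}2\Phi''(k)-\frac{d-1}{2r}\Phi'(k)+O(\ell Qr^{-2})\\
&=Q-\lambda\pm r^{-3/2}\Phi'(k_0)+O(\ell Qr^{-2}).
\end{align*}
The second line follows by expanding around $k_0$ and using the definition of $k_1$. Since $\Phi'(k_0)\ge cQ$,
outside a large ball $B_\varrho$ we have $LG^+\ge(V-\lambda)G^+$, $LG^-\le(V-\lambda)G^-$ and $V-\lambda\ge1$.
Therefore $e_{V-\lambda}(t)G^\pm(X_t)$, stopped at $\sigma_\varrho$, is a bounded submartingale for the upper sign
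and a bounded supermartingale for the lower sign. Letting $t\to\infty$ we get
$cG^+(x)\le\ex^x[e_{V-\lambda}(\sigma_\varrho)]\le CG^-(x)$. The last assertion follows from \eqref{hit}.
\end{proof}

\section{Intrinsic ultracontractivity of Feynman-Kac semigroups}
\subsection{Crossing times of the $P(\phi)_1$-process}
In this subsection we assume \eqref{A}. Let $N(R)\ge0$ be the smallest number such that
\begin{equation}\label{N}
\ex^x\Big[\sup_{t\ge0}e^{-Et/(4C_0)}f(X_t)\Big]\le e^{N(R)}f(x),\qquad |x|\le R.
\end{equation}
Trivially $N(R)\le F(R)$. The following lemma gives a much better bound when $F$ grows at a rate close to $k_-$.

\begin{lemma}\label{lm:key}
Let $R$ be large. Suppose that $F(q)-F(p)\le k(q-p)+a$ for all $0\le p\le q\le R$, where $k>0$ and $a\ge0$. Then
$$
N(R)\le(1-k_-/k)_+F(R)+a+C\sqrt E\log E.
$$
\end{lemma}

\begin{proof}
Write $F=F(R)$, $\lambda=E/(8C_0)\ge1$ and $X_t=x+Y_t+Z_t$. Here $Y=Y^\rho$, and $Z$ is the independent compound
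Poisson process of the jumps larger than $\rho$. We have $f\le f_R$ and
$f_R(y+z)\le f_R(y)\exp(a+F\wedge k|z|)$. So the left side of \eqref{N} is at most $e^a\ex[U_1]\ex[U_2]$, where
$$
U_1=\sup_{t\ge0}e^{-\lambda t}\exp(F\wedge k|Y_t|),\qquad U_2=\sup_{t\ge0}e^{-\lambda t}f_R(x+Z_t).
$$

By \eqref{kpm} the process $e^{-\lambda t}m(k_-|Y_t|)$ is an average of positive supermartingales starting from
$1$. Its supremum $M$ thus satisfies $\pr(M>s)\le1/s$, whence $\ex[M\wedge e^F]\le1+F$. Since
$F\wedge k|z|\le(1-k_-/k)_+F+F\wedge k_-|z|$, inequality \eqref{m} gives
$$
\ex[U_1]\le e^{(1-k_-/k)_+F}\,C(1+F)^d\,\ex[M\wedge e^F]\le CE^{d+1}e^{(1-k_-/k)_+F}.
$$

The supremum in $U_2$ is bounded by the sum of the values at $t=0$ and at the jump times of $Z$. Let $\nu_\rho$ be
the restriction of $\nu$ to $\{|z|>\rho\}$. The $i$-th jump time contributes
$(\lambda+\bar\nu(\rho))^{-i}\,\nu_\rho^{*i}*f_R(x)$ to the expectation. This is at most $E^{Ci}f(x)$ by Lemma
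\ref{lm:crude} (2). By \eqref{rho} it is also at most $e^{-i\sqrt E}\le e^{F-i\sqrt E}f(x)$. We use the first bound
for $i\le F/\sqrt E$ and the second for the other $i$. As $F\le CE$, we get
$\ex[U_2]\le\exp(C\sqrt E\log E)f(x)$.
\end{proof}

Fix $j_0$ so large that the above results apply to $R=R_j$ for all $j\ge j_0$. Put $N_j=N(R_j)$ and $F_j=F(R_j)$.

\begin{proposition}\label{pr:sum}
Assume \eqref{A} and $\sum_j2^{-j}N_j<\infty$. Then the semigroup is AIUC. If moreover $Q(r)/I(r)\to\infty$, then
it is IUC.
\end{proposition}

\begin{proof}
Write $\tau_j=\sigma_{R_j}$ and $E_j=2^j/(4C_0)$. Outside $B_{R_{j-1}}$ we have $V/2\ge E_j$. So \eqref{N} gives
$\ex^x[e_{V/2}(\tau_{j-1})f(X_{\tau_{j-1}})]\le e^{N_j}f(x)$ for $|x|\le R_j$ and $j>j_0$. We iterate this by the
strong Markov property, and use \eqref{doob}, $\gs\ge cf$ and $f(R_{j_0})>0$. The result is
$$
\tex^x\big[e^{E_j\tau_{j-1}}\big]\le\tex^x\big[e_{-V/2}(\tau_{j_0})\big]
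\le\frac C{f(x)}\ex^x\big[e_{V/2}(\tau_{j_0})f(X_{\tau_{j_0}})\big]\le e^{E_jt_j},\qquad |x|\le R_j,
$$
where $t_j=E_j^{-1}(C+\sum_{j_0<i\le j}N_i)$. By assumption $\sum_jt_j<\infty$. Since $E_j$ is increasing, Jensen's
inequality and the strong Markov property yield
$$
\tex^x\big[e^{E_j\tau_j}\big]\le\exp\Big(E_j\sum_{i>j}t_i\Big)\qquad\text{for all }x\in\R^d.
$$

Given $t>0$, choose $J\ge j_0$ with $\sum_{i>J}t_i\le t/2$, and decompose
$$
T_t\1(x)=\ex^x[e_V(t);\tau_J\le t]+\sum_{j>J}\ex^x[e_V(t);\tau_j\le t<\tau_{j-1}].
$$
By \eqref{hit} the first term is at most $\sup_{s\le t}\|T_s\1\|_\infty\,\ex^x[e_V(\tau_J)]\le C_t\gs(x)$. On the
event in the $j$-th term we have $e_V(t)\le e_V(\tau_j)e^{-E_j(t-\tau_j)}$ and $\gs(X_{\tau_j})\ge ce^{-F_j}$. By
\eqref{doob} this term is at most
$$
Ce^{F_j-E_jt}\gs(x)\,\tex^x\big[e^{E_j\tau_j}\big]\le Ce^{F_j-E_jt/2}\gs(x).
$$
Since $F_j\le C(I(R_j)+2^{j/2})$, these bounds are summable for large $t$. If $Q/I\to\infty$, they are summable for
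all $t>0$. This proves \eqref{gsd}.
\end{proof}

It remains to compare $k_-$ with $k_+$. The counterpart of (L) for heavy tails is the following.
\begin{itemize}
\item[(H)] For some $r_*>1$ we have $\bar\nu(r)\asymp e^{-rh(r)}$ on $[r_*,\infty)$, with a positive
non-increasing function $h$.
\end{itemize}

\begin{lemma}\label{lm:ratio}
Assume \eqref{A}, and let $R=R_j$ with $j$ large. Then $\log(k_+/k_-)\le C/j$ and
\begin{equation}\label{Nj}
N_j\le CF_j/j+C2^{5j/6}.
\end{equation}
Under {\rm(H)} both estimates hold with $j^2$ in the denominator.
\end{lemma}

\begin{proof}
By Lemmas \ref{lm:fine} and \ref{lm:key}, $N_j\le F_j\log(k_+/k_-)+C2^{5j/6}$. Suppose that $u\ge1$ satisfies
\begin{equation}\label{cheap}
\int_{1<|z|\le u/k}e^{k|z|}\nu(dz)\le\frac E{2C_1}\qquad\text{for all }k\in[k_-,k_+].
\end{equation}
Then at least half of $\Theta_\rho(k)$ comes from the region $k|z|>u$. By \eqref{m} we get
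$k\Theta_\rho'(k)\ge cu\,\Theta_\rho(k)$, and integration gives $\log(k_+/k_-)\le C/u$. Clearly \eqref{cheap} holds
with $u=\frac12\log E$, which proves the first assertion.

Assume (H). We check \eqref{cheap} with $u=j^2$. Let $k\in[k_-,k_+]$ and $s=j^3/k$. Then $s>r_*$, because $k\le Cj$.
If $\bar\nu(s)<2e^{-\sqrt E}$, then $sh(s)\ge j^3$. Otherwise
$C_1E\ge\Theta_\rho(k)\ge\frac12\bar\nu(s)(m(j^3)-1)$, so that $sh(s)\ge j^3-Cj$. In either case
$h\ge k(1-C/j^2)$ on $[r_*,s]$. Thus $k\le2h(r_*)$, and $e^{kr}\bar\nu(r)\le C$ for $1\le r\le j^2/k$. Integration
by parts bounds the integral in \eqref{cheap} by $Cj^2$.
\end{proof}

\subsection{Characterization of ultracontractivity properties}
Our first theorem needs nothing beyond the standing assumptions.

\begin{theorem}[\textbf{General conditions for IUC and AIUC}]\label{th:general}
Let Assumptions \ref{as:X} and \ref{as:V} hold.
\begin{enumerate}
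\item If the semigroup is AIUC, then $\liminf_{r\to\infty}Q(r)/I(r)>0$, and
$\sup_x\tex^x[\sigma_\varrho]<\infty$ for large $\varrho$. If it is IUC, then $Q(r)/I(r)\to\infty$.
\item If $Q(r)\ge cI(r)(\log\log I(r))^\theta$ for large $r$ with some $\theta>1$, then the semigroup is IUC.
\end{enumerate}
\end{theorem}

\begin{proof}
Inequality \eqref{gsd} says that $\tex^x[1/\gs(X_t)]\le C_t$. As $\gs$ vanishes at infinity, for large $\varrho$ we
have $\tpr^x(|X_t|\le\varrho)\ge1/2$ for all $x$. By the Markov property $\tex^x[\sigma_\varrho]\le2t$. For large
$|x|$, keeping the path within distance $1$ of $x$ gives the first of the inequalities
$$
c_te^{-CtQ(|x|)}\le T_t\1(x)\le C_t\gs(x)\le C_tT_t\1_{B_\varrho}(x)\le C_t\pr^0(|X_t|>|x|/2)^{1/2}.
$$
The last one is the Schwarz inequality, and $C$ does not depend on $t$. By \eqref{levy} we get
$I(r/(2\lceil t\rceil))\le CtQ(r)+C_t$. Since $I$ is doubling, (1) follows; for IUC we take $t$ arbitrarily small.

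Under the assumption of (2) we have $Q/I\to\infty$, and $F_j\le C2^j(\log j)^{-\theta}$ by Lemma \ref{lm:crude} (1).
By \eqref{Nj} the series $\sum_j2^{-j}N_j$ converges, and Proposition \ref{pr:sum} applies.
\end{proof}

For the exact criterion we need one of (L), (H), or one of the following two conditions on the potential.
\begin{itemize}
\item[(Q1)] There is $\beta\in(0,1)$ such that $Q(r')/Q(r)\le C(r'/r)^\beta$ for $1\le r\le r'$.
\item[(Q2)] $\int_0^\infty dr/Q(r)<\infty$.
\end{itemize}
For example, every regularly varying $Q$ of index different from $1$ satisfies (Q1) or (Q2).

\begin{theorem}[\textbf{Characterization of IUC and AIUC}]\label{th:main}
Let Assumptions \ref{as:X} and \ref{as:V} hold, together with at least one of {\rm(L)}, {\rm(H)}, {\rm(Q1)},
{\rm(Q2)}. Consider the condition
\begin{equation}\label{test}
\int_1^\infty\kappa'(Q(r))\,dr<\infty.
\end{equation}
\begin{enumerate}
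\item The semigroup is IUC if and only if \eqref{test} holds and $\lim_{r\to\infty}Q(r)/I(r)=\infty$.
\item The semigroup is AIUC if and only if \eqref{test} holds and $\liminf_{r\to\infty}Q(r)/I(r)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{th:general} (1) we may assume \eqref{A}. In view of Proposition \ref{pr:sum}, two things remain
to be shown. In Steps 1 and 2 we prove that \eqref{test} implies $\sum_j2^{-j}N_j<\infty$. In Steps 3 to 6 we prove
that AIUC implies \eqref{test}. Note that if $\kappa\not\equiv0$, then $Q(r)\ge cr$ by Lemma \ref{lm:b}.

\step{1} Under (H) the series converges by Lemma \ref{lm:ratio} and $F_j\le C2^j$. For the next two cases observe
that, by Fubini's theorem, every non-increasing function $\chi\ge0$ satisfies
\begin{equation}\label{fub}
\sum_j2^{-j}R_j\,\chi(2^j)\le2\int_0^\infty\chi(Q(r))\frac{dr}{Q(r)}.
\end{equation}
Lemma \ref{lm:fine} gives $F_j\le CjR_j+C2^{5j/6}$, so $N_j\le CR_j+C2^{5j/6}$ by \eqref{Nj}. With $\chi=1$ this
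settles case (Q2). Under (L), Proposition \ref{pr:light} (1) allows us to apply Lemma \ref{lm:key} with
$k=\kappa(C_22^j)$, and it also gives $F_j\le kR_j+C2^{5j/6}$. Hence
$$
N_j\le\big(\kappa(C_22^j)-\kappa(2^j/C_2)\big)R_j+C2^{5j/6}\le CR_j\,b(2^j/C_2)+C2^{5j/6}.
$$
The series then converges by \eqref{fub}, \eqref{stab}, \eqref{b} and \eqref{test}.

\step{2} Assume (Q1). Call $j$ \emph{significant} if $F_j\ge2^j/j^2$. Since $N_j\le F_j$, the other indices give a
convergent series. Let $j$ be large and significant, and put $j'=j-\lceil2\log_2j\rceil$. By Lemma \ref{lm:crude}
(1) with $r=R_{j'}$, the hypothesis of Lemma \ref{lm:key} holds at $R=R_j$ with $k=C2^{j'}/R_{j'}$ and $a=C2^{j'}$.
If $k\le k_-$, it follows that $N_j\le C2^j/j^2$.

Let $\mathcal J$ be the set of significant $j$ with $k>k_-$. For large $j\in\mathcal J$ we have
$k_+\le2k_-\le2k$. By Lemma \ref{lm:fine} at $R=R_j$ and by (Q1), for $i\le j'$,
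$$
F_i\le C2^{j'}R_i/R_{j'}+C2^{5j/6}\le C2^i\,2^{-(j'-i)(1/\beta-1)}+C2^{5j/6}.
$$
Thus no $i\in[0.9j,\,j-C\log j]$ is significant. Applying this to the largest element of
$\mathcal J\cap[0.9l,l]$, we see that this set has at most $C\log l$ elements. Hence
$\sum_{j\in\mathcal J}1/j<\infty$, and \eqref{Nj} completes this case.

\step{3} If $\kappa\equiv0$, then \eqref{test} is trivial. Otherwise $Q(r)\ge cr$, which excludes (Q1). Under (Q2),
\eqref{test} follows from \eqref{b}. Under (H) the function $\kappa$ is bounded, and \eqref{test} follows from
$\kappa'(Q(r))\le\kappa'(cr)$. So we assume (L) and suppose that \eqref{test} fails. We will show that
$\sup_x\tex^x[\sigma_\varrho]=\infty$ for all large $\varrho$. By Theorem \ref{th:general} (1) this excludes AIUC.

Let $M>2C_2$ be a constant to be chosen in Step 6. For large $r$ put
$$
k=\kappa(2C_2Q(r)),\qquad K=\kappa(MQ(r)),\qquad \bar b(r)=\frac1r\int_0^rb(Q(s)/C_2)\,ds.
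$$
By Proposition \ref{pr:light} (2) and \eqref{b},
\begin{equation}\label{harn}
\gs(y)\le\gs(y')\exp\big(k(|y'|-|y|)+D(r)\big),\qquad |y|\le|y'|\le r,
\end{equation}
where $D(r)=C_3\big(r\bar b(r)+Q(r)^{5/6}\big)$ and $C_3$ does not depend on $M$. Define
$$
\Gamma(r)=(K-k)r/8-2D(r).
$$

\step{4} We show that the process is not likely to jump over a shell. More precisely, if $r$ is large,
$\Gamma(r)\ge0$ and $|x|>r$, then
\begin{equation}\label{noskip}
\tpr^x(|X_{\sigma_r}|>3r/4)\ge1/2.
\end{equation}
This is obvious if $\nu$ has bounded support, so suppose it does not. For large $s$ and $a\ge1$, monotonicity of
$n$ and $h$ gives $cs^{d-1}n(s+a)\le\bar\nu(s+a-1)\le Ce^{-(a-1)h(s)}\bar\nu(s)$. In particular
$\bar\nu(s+C)\le\bar\nu(s)/2$ for a suitable $C$, and so $\bar\nu(s)\le Cs^{d-1}n(s)$. Next, \eqref{comp} gives
$(m(Kr/8)-1)\bar\nu(r/8)\le CMQ(r)$. Using $K\le C\log Q(r)$ and $r\le CQ(r)$, we conclude that
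\begin{equation}\label{nratio}
n(s+a)\le Ce^{-(a-1)h(s)}n(s),\qquad h(r/8)\ge K-Cr^{-1}\log Q(r).
\end{equation}

Let $|x'|\ge r$ and $y\in B_{3r/4}$, and let $y'$ lie in the unit ball centred at $\frac78r\,x'/|x'|$. Put
$s=|x'|-\frac78r+1\ge r/8$ and $a=\frac78r-1-|y|\in[r/8-1,r]$. Then $|x'-y'|\le s$, $|x'-y|\ge s+a$ and
$|y'|-|y|\le a+2$. By \eqref{harn} and \eqref{nratio},
$$
n(|x'-y|)\gs(y)\le\exp\big(-(K-k)r/8+D(r)+C\log Q(r)\big)\,n(|x'-y'|)\gs(y').
$$
Since $\Gamma(r)\ge0$, the exponential factor is at most $\exp(-cQ(r)^{5/6})=o(r^{-d})$. Let
$\mathcal I(x',U)=\int(\1_U\gs)(x'+z)\nu(dz)$ and $U_r=\{3r/4<|y|\le15r/16\}$. Integrating in $y$ and $y'$ we get
$\mathcal I(x',B_{3r/4})\le\mathcal I(x',U_r)$ for all $|x'|\ge r$. By \eqref{doob} and the Ikeda-Watanabe formula
\cite{IW},
$$
\gs(x)\,\tpr^x(X_{\sigma_r}\in U)=\ex^x\int_0^{\sigma_r}e_V(t)\,\mathcal I(X_t,U)\,dt,\qquad U\subset B_{15r/16}.
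$$
So landing in $U_r$ is at least as likely as landing in $B_{3r/4}$, which proves \eqref{noskip}.

\step{5} Let $3r/4<|y|\le r$ and $\sigma=\sigma_{r/2}$. By \eqref{comp}, the process
$\exp(K\hat y\cdot(y-X_t)-\lambda t)$ is a $\pr^y$-supermartingale for $\lambda=CMQ(r)$. Moreover,
$r/4\le|y|-|X_\sigma|\le\hat y\cdot(y-X_\sigma)$. Hence by \eqref{doob} and \eqref{harn},
$$
\tex^y\big[e^{-\lambda\sigma}\big]\le e^{D(r)}\ex^y\big[e^{k(|y|-|X_\sigma|)-\lambda\sigma}\big]
\le e^{D(r)-(K-k)r/4}\le e^{-\Gamma(r)}.
$$
By Jensen's inequality $\tex^y[\sigma]\ge\Gamma(r)/\lambda$. Together with \eqref{noskip} this gives
$\tex^x[\sigma_{r/2}-\sigma_r]\ge c_M\Gamma(r)/Q(r)$ for large $r$ and $|x|>r$. (When $\Gamma(r)<0$ this is
trivial.) Since $\sigma_r$ is non-increasing in $r$, for large $\varrho$ we obtain
\begin{equation}\label{lower}
\tex^x[\sigma_\varrho]\ge\int_{2\varrho}^{|x|}\tex^x[\sigma_{r/2}-\sigma_r]\frac{dr}r
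\ge c_M\int_{2\varrho}^{|x|}\frac{\Gamma(r)}{rQ(r)}\,dr.
\end{equation}

\step{6} By \eqref{b}, with $c$ independent of $M$,
$$
\frac{\Gamma(r)}{rQ(r)}\ge c\log\Big(\frac M{2C_2}\Big)\frac{b(MQ(r))}{Q(r)}-2C_3\frac{\bar b(r)}{Q(r)}
-\frac{2C_3}{rQ(r)^{1/6}}.
$$
The last term is integrable at infinity, as $Q(r)\ge cr$. The function $\bar b$ is bounded and non-increasing, and
$\bar b-b(Q/C_2)=-r\bar b'$. So $(\bar b-b(Q/C_2))/Q$ is integrable too. By \eqref{stab}, the right side is
therefore equal to
$$
\Big(c\log\frac M{2C_2}-2C_3\Big)\frac{b(Q(r))}{Q(r)}
$$
up to an integrable function. We choose $M$ so that the bracket is positive. Since \eqref{test} fails, the right
side of \eqref{lower} tends to infinity as $|x|\to\infty$. This completes the proof.
\end{proof}

\begin{corollary}[\textbf{Borderline cases}]\label{cor:border}
Let $a>0$ and $\delta\in\R$.
\begin{enumerate}
\item If $n(r)\asymp r^{-d-a}$, then IUC holds if and only if $Q(r)/\log r\to\infty$.
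\item If $n(r)\asymp r^{-\delta}e^{-ar^\gamma}$ with $0<\gamma\le1$, then IUC holds if and only if
$Q(r)/r^\gamma\to\infty$.
\item Let $n(r)\asymp r^{-\delta}e^{-ar^\gamma}$ with $\gamma>1$, or let $\nu$ have bounded support and put
$\gamma=\infty$. Then IUC holds if and only if
$$
\frac{Q(r)}{r(\log r)^{1-1/\gamma}}\to\infty\qquad\text{and}\qquad
\int_1^\infty\frac{dr}{Q(r)(\log Q(r))^{1/\gamma}}<\infty.
$$
\end{enumerate}
In each case the criterion for AIUC is obtained on replacing the infinite limit by a positive lower limit.
\end{corollary}

\begin{proof}
In all cases (L) or (H) holds. By \eqref{chain} and Lemma \ref{lm:I} (1), the function $I(r)$ is comparable to
$\log r$, $r^\gamma$ and $r(\log r)^{1-1/\gamma}$, respectively. Here we take $E=3$ in the first two cases and
$E=r$ in the third. In (1) and (2) the function $\kappa$ is bounded, so \eqref{test} follows from \eqref{A} as in
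Step 3. In (3) we have $\log\Phi(k)\asymp k^{\gamma/(\gamma-1)}$ for large $k$. Since the function $\zeta$ in the
proof of Lemma \ref{lm:b} is monotone, this gives $\Phi'/\Phi\asymp k^{1/(\gamma-1)}$. Thus
$E\kappa'(E)\asymp(\log E)^{-1/\gamma}$.
\end{proof}
\noindent
Part (1) recovers the criteria of \cite{KK,KL1} for our class of potentials. Part (2) is known from \cite{KL2}
under the direct jump property, which for $\gamma=1$ requires $\delta>(d+1)/2$.

\begin{example}
Consider case (3). For $Q(r)=r(\log r)^\theta$ at infinity, the semigroup is IUC if $\theta>1-1/\gamma$, and it is
not even AIUC otherwise. For
$$
Q(r)=r(\log r)^{1-1/\gamma}(\log\log r)^\theta\asymp I(r)(\log\log I(r))^\theta
$$
it is IUC if $\theta>1$, and not AIUC if $\theta\le1$. So the exponent in Theorem \ref{th:general} (2) is optimal,
and the condition $Q/I\to\infty$ alone does not imply AIUC.
\end{example}

\begin{remark}\label{rem:irregular}
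Theorem \ref{th:main} is false if all four regularity conditions are dropped. Let $V(x)=Q(|x|)\ge3$, where
$Q(r)=r\log r\log\log r$ for large $r$. Here we do not normalize, so $\lambda_0>0$. Take $A=0$ and the L\'evy
density
$$
|z|^{-d-1}\1_{B_4}(z)+\sum_{i\ge1}a_i^{-d-2}\1_{B_{a_i}}(z),\qquad a_i\ge2^i.
$$
Assumption \ref{as:X} holds, $\kappa\equiv0$, and $I(r)\le Cr\log r$ by \eqref{chain}. So both conditions in
\eqref{crit} are satisfied.

We choose the $a_i$ inductively. Each partial sum has bounded support and is not AIUC by Corollary
\ref{cor:border}. For the $i$-th partial sum there is therefore a point $x_i$ with $T_i\1(x_i)>i\gs(x_i)$. Adding
a measure of mass $\varepsilon$ to $\nu$ affects only the paths which make one of the added jumps. So it changes
$T_t$ by $O(\varepsilon)$ as an operator on $L^2$, on $L^\infty$, and from $L^2$ to $L^\infty$. Since $\lambda_0$ is
simple and isolated, $\gs=e^{\lambda_0}T_1\gs$ changes little in the supremum norm. If the $a_i$ grow fast enough,
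the full sum thus satisfies $T_i\1(x_i)\ge i\gs(x_i)$ for all $i$. But \eqref{gsd} would give $T_i\1\le C_t\gs$ for
all $i\ge t$. Hence the semigroup is not AIUC.
\end{remark}

\section{Gibbs measures for L\'evy processes with light tails}
\subsection{Gibbs measures and entrance laws}
Let $\Omega$ be the space of c\`adl\`ag paths $\omega:\R\to\R^d$, and let $\cF_T$ be generated by the coordinates in
$[-T,T]$. Let $\cB_T^{x,y}$ be the bridge measure of $X$ from $x$ at time $-T$ to $y$ at time $T$, with total mass
equal to the transition density. Define probability measures on $\cF_T$ by
$$
\mu_T^{x,y}(d\omega)=u(2T,x,y)^{-1}e^{-\int_{-T}^TV(\omega(s))ds}\,\cB_T^{x,y}(d\omega).
$$
We use the definition of \cite{BL,KL1}, which places no restriction on the growth of paths.

\begin{definition}[\textbf{Gibbs measure}]
A probability measure on $\Omega$ is a \emph{Gibbs measure} for $V$ if, for every $T>0$, the conditional law of the
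path in $[-T,T]$ given the path outside $(-T,T)$ is $\mu_T^{\omega(-T),\omega(T)}$.
\end{definition}

Consider any Markov process indexed by $\R$ with the transition probabilities of the $P(\phi)_1$-process. By
\eqref{doob}, its law on each $\cF_N$ is a mixture of the measures $\mu_N^{x,y}$. By the Markov property of bridges
it is a Gibbs measure. In particular, the law $\mu$ of the stationary $P(\phi)_1$-process is a Gibbs measure.

\subsection{Uniqueness and non-uniqueness}
We obtain further Gibbs measures by starting the process from infinity at time $-\infty$. This is possible when
the travel time diverges but its fluctuations stay bounded. The mechanism is known for Markov chains and for
one-dimensional diffusions from the work of Cox \cite{Cox} and R\"osler \cite{Ro}.

\begin{theorem}[\textbf{Criterion for uniqueness}]\label{th:gibbs}
Let Assumptions \ref{as:X}, \ref{as:V} and \ref{as:smooth} hold, and let $Q(r)\ge cr^\beta$ with some $\beta>1/2$.
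\begin{enumerate}
\item If \eqref{test} holds, then $\mu$ is the only Gibbs measure for $V$.
\item If \eqref{test} fails, then there is a Gibbs measure for $V$ whose translates by integer times are pairwise
different.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(Step 1)} Recall that $\ell$ denotes a power of $\log r$. By the proof of Theorem \ref{th:wkb}, we have
$|\kappa''/\kappa'|=\Phi''/\Phi'^2\le\ell/Q(r)$ at energies $Q(r)+O(1)$. Hence $\kappa'(Q-\lambda)\asymp\kappa'(Q)$
at infinity for every fixed $\lambda$. So we may subtract $\lambda_0$ from both $V$ and $Q$ without affecting
\eqref{test}. Fix a large $\varrho$, and put $\sigma=\sigma_\varrho$ and
$\vartheta(r)=\int_\varrho^r\kappa'(Q(s))ds$. By \eqref{kder},
$$
\kappa(Q)-\kappa(Q\mp1)=\pm\kappa'(Q)+O(\ell Q^{-2}).
$$
The error term is integrable because $\beta>1/2$. By \eqref{doob} and Theorem \ref{th:wkb} we get
$\tex^x[e^{\pm\sigma}]\asymp G_{\pm1}(|x|)/G_0(|x|)\asymp e^{\pm\vartheta(|x|)}$. Therefore
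\begin{equation}\label{tight}
\sup_{|x|\ge\varrho}\tex^x\big[e^{|\sigma-\vartheta(|x|)|}\big]<\infty.
\end{equation}

\step{2} Suppose that \eqref{test} holds. Then $\sup_x\tex^x[\sigma]<\infty$ by \eqref{tight}. Since $H$ has a
spectral gap and $T_1:L^2\to L^\infty$ is bounded, $\tpr^y(X_t\in\cdot)\to\pi$ in total variation, uniformly in
$y\in B_\varrho$. By the strong Markov property at $\sigma$, the convergence is uniform in $y\in\R^d$.

Fix $T,R>0$, let $\Omega_R=\{|\omega(-T)|\vee|\omega(T)|\le R\}$, and take $U\in\cF_T$ with $U\subset\Omega_R$. The
function
$$
K_U(z,z')=\frac{u(2T,z,z')}{\gs(z)\gs(z')}\,\mu_T^{z,z'}(U)
$$
is bounded, and $\mu(U)=\iint K_U\,d\pi\,d\pi$. For $N>T$ we have
$$
\mu_N^{x,y}(U)=\frac{\gs(x)\gs(y)}{u(2N,x,y)}\iint K_U(z,z')\,\tpr^x(X_{N-T}\in dz)\,\tpr^y(X_{N-T}\in dz').
$$
Hence $\mu_N^{x,y}(U)/\mu_N^{x,y}(\Omega_R)\to\mu(U)/\mu(\Omega_R)$ as $N\to\infty$, uniformly in $x$ and $y$. Every
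Gibbs measure $\mu'$ is a mixture of the measures $\mu_N^{x,y}$ on $\cF_N$. Thus
$\mu'(U)=\mu'(\Omega_R)\mu(U)/\mu(\Omega_R)$. Letting $R\to\infty$ gives $\mu'=\mu$ on $\cF_T$, which proves (1).

\step{3} Suppose that \eqref{test} fails. Choose points $x_i$ with $\vartheta(|x_i|)=i$, and let $P_i$ be the law
of the $P(\phi)_1$-process started from $x_i$ at time $-i$. Let $\tau$ be the first time at which this process is
in $B_\varrho$. By \eqref{tight},
\begin{equation}\label{arrival}
P_i(|\tau|\ge s)\le Ce^{-s},\qquad s\ge0,\ i\ge1.
\end{equation}
We claim that for each integer $t\le0$ the laws of $X_t$ under $P_i$, $i>|t|$, are tight. First,
$$
P_i(|X_t|>R,\ \tau\le t)\le\sup_{|y|\le\varrho,\ s\ge0}\tpr^y(|X_s|>R)
\le C\big(\|\gs\1_{B_R^c}\|_\infty+\|\gs\1_{B_R^c}\|_2\big).
$$
Here we used that $T_s$ is uniformly bounded on $L^\infty$ for $s\le1$, and from $L^2$ to $L^\infty$ for $s\ge1$.
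Second, \eqref{tight} gives $\tpr^y(\sigma\ge\vartheta(R)-C)\ge1/2$ for $|y|>R\ge\varrho$. By the Markov property,
$$
P_i(|X_t|>R,\ \tau>t)\le2P_i\big(\tau\ge t+\vartheta(R)-C\big).
$$
By \eqref{arrival} both bounds tend to zero as $R\to\infty$, uniformly in $i$. This proves the claim.

Along a subsequence, the law of $X_t$ converges weakly to a probability measure $\pi_t$ for every integer $t\le0$.
The transition operators of the $P(\phi)_1$-process preserve bounded continuous functions. Hence
$\pi_t=\int\tpr^x(X_1\in\cdot)\,\pi_{t-1}(dx)$. So there is a Markov process indexed by $\R$ with these marginals
and transition probabilities, and its law $\mu'$ is a Gibbs measure. For integers $t\le0$, strict positivity of
$u$ and \eqref{arrival} give
$$
0<\mu'(|\omega(t)|<\varrho)\le\sup_iP_i(\tau\le t)\le Ce^t.
$$
Thus $\mu'$ is not invariant under any non-zero integer translation, and (2) follows.
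\end{proof}

\begin{example}[\textbf{Truncated stable process}]
Let $A=0$ and $\nu(dz)=|z|^{-d-\alpha}\1_{\{|z|\le1\}}dz$, where $0<\alpha<2$. For $V(x)=|x|^\beta$ the Gibbs
measure is unique if $\beta>1$, and there are infinitely many Gibbs measures if $1/2<\beta\le1$. For
$V(x)=|x|\log^\theta(2+|x|)$ it is unique exactly when $\theta>1$. Without the truncation, all these potentials
have a unique Gibbs measure \cite{KL1}.
\end{example}

\end{document}
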